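\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pr}{\operatorname{pr}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Chow rings of $\TT$-varieties by counting dimensions]
{On the Chow ring of rational $\TT$-varieties \protect\\
of complexity one: a proof by counting dimensions}
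\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{{\it Key words}: torus actions, Chow rings, cycle map,
decomposition of the diagonal, Euler characteristic.}

\begin{abstract}
Laface, Liendo and Moraga found a presentation of the rational Chow
ring of a projective $\qq$-factorial contraction-free rational
$\TT$-variety of complexity one, and showed that this ring agrees with
cohomology. We derive both statements from one chain of inequalities,
which begins and ends with the Euler characteristic.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A {\em $\TT$-variety of complexity one} is a normal complex variety $X$
of dimension $n$ on which $\TT=(\cc^*)^{n-1}$ acts effectively. We
always take $X$ to be complete. The rational quotient of $X$ is a smooth
projective curve $Y$, and normalizing the graph of the quotient map
gives morphisms
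\[
 X\xleftarrow{\ r\ }\widetilde X\xrightarrow{\ \pi\ }Y .
\]
One calls $X$ {\em contraction-free} when $r$ is an isomorphism. We fix
a non-empty open set $U\subseteq Y$ and an equivariant trivialization
$\pi^{-1}(U)\simeq U\times X_0$, where $X_0$ is a toric variety, and we
put $P=Y\setminus U$.

The Chow and cohomology rings of simplicial projective toric varieties
are classical, see~\cite{Dan,Fu93,CLS}. Laface, Liendo and Moraga
carried the toric results over to complexity one
in~\cite[Theorems 1, 3 and 4]{LLM}. These are the three theorems below.
Our purpose is to give a short joint proof of the last two.

The first is a count of orbits, which we include for completeness. It
concerns the Hodge-Deligne polynomial, a ring homomorphism
$E\colon K_0(\mathrm{Var}_\cc)\to\zz[u,v]$ whose value on a smooth
projective variety is $\sum(-1)^{p+q}h^{p,q}u^pv^q$. An orbit
$\mathbb O\subseteq\widetilde X$ is {\em contracted} if
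$r^{-1}(r(\mathbb O))\neq\mathbb O$. Among the orbits of dimension $k$,
let $c_k$ and $n_k$ count the contracted and the non-contracted ones in
a general fiber of $\pi$, and let $n_{U,k}$ count the non-contracted
ones over $P$.

\begin{introthm}\label{hodge}
If $X$ is a complete $\TT$-variety of complexity one and $Y$ has genus
$g$, then
\[
 E(X)=\sum_{k}\Big(n_k\big(uv-g(u+v)+1-|P|\big)+c_k+n_{U,k}\Big)(uv-1)^k .
\]
Hence $h^{p,q}(X)=0$ for $p\ne q$ when $X$ is smooth and projective and
$g=0$.
\end{introthm}

The factor multiplying $n_k$ is $E(U)$; it is misprinted in the arXiv
version of~\cite{LLM}. The next theorem compares cycles with homology,
which here is the same as Borel-Moore homology.

\begin{introthm}\label{cycle}
Let $X$ be a projective, rational, $\qq$-factorial and contraction-free
$\TT$-variety of complexity one. Then the cycle map
$A_k(X)_\qq\to H_{2k}(X,\qq)$ is bijective for every $k$, and $X$ has no
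rational homology in odd degrees.
\end{introthm}

For such a variety $Y=\pp^1$. Let $\mathfrak D$ be the set of
irreducible components of $X\setminus(U\times\TT)$. It consists of the
{\em horizontal} divisors, which come from the toric divisors of $X_0$,
and the {\em vertical} divisors, which are the components of the fibers
over $P$. For $I\subseteq\mathfrak D$ write
\[
 D_I=\bigcap_{D\in I}D,\qquad x_I=\prod_{D\in I}x_D ,
\]
with $D_\emptyset=X$ and $x_\emptyset=1$. Let $R$ be the quotient of
$\qq[x_D:D\in\mathfrak D]$ by the relations
\[
 \sum n_Dx_D=0\quad\text{if $\textstyle\sum n_DD$ is principal},
 \qquad\qquad
 x_I=0\quad\text{if $D_I=\emptyset$}.
\]
We assume $|P|\geq2$, shrinking $U$ if needed, as in~\cite{Nod}. This
convention is not spelled out in~\cite{LLM}, but the presentation fails
whenever $|P|\le1$, see Remark~\ref{small}.

\begin{introthm}\label{ring}
Let $X$ be as in Theorem~\ref{cycle}. Then $R$ has finite dimension,
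and $x_D\mapsto[D]$ defines an isomorphism of graded $\qq$-algebras
$R\simeq A^*(X)_\qq$.
\end{introthm}

Let $\chi$ denote the topological Euler characteristic. We prove
Theorems~\ref{cycle} and~\ref{ring} by showing that
\begin{equation}\label{chain}\tag{$*$}
 \chi(X)\ \geq\ \dim R\ \geq\ \dim A^*(X)_\qq\ \geq\ \dim H_*(X,\qq)
 \ \geq\ \chi(X).
\end{equation}
The last inequality is trivial. The middle two come from surjections,
obtained by cutting $X$ and $X\times X$ into open subsets of affine
spaces. For the first, we filter $R$ by ideals, with one step of
dimension at most $\chi(Z)$ for each component $Z$ of the fixed locus.
At no point do we have to check that a map is injective or that some
classes are independent.

The proof in~\cite{LLM} works fiber by fiber. It builds cellular
decompositions of the reducible fibers from compatible shellings, proves
that the specialization maps are injective, compares kernels in the
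localization sequences for Chow groups and homology, and then reduces
monomials to a normal form by an algebraic moving lemma. None of these
steps is needed here. The same paper notes that the smooth case is
accessible through equivariant Chow groups~\cite{Bri}. Other approaches
are more general and rest on stronger tools. N{\o}dland~\cite{Nod}
presents the Chow groups of all complete rational $\TT$-varieties of
complexity one, using the theorem of~\cite{FMSS} that invariant cycles
and relations suffice; see~\cite{Bot} for the dual description by
Minkowski weights. Gross~\cite{Gro} and Schock~\cite{Sch} compute Chow
rings of tropical compactifications of a class of varieties that
includes $U\times\TT$, using tropical intersection theory and Totaro's
theorems on linear varieties~\cite{Tot}. We use none of these results.
Our inputs are the toric charts of $X$, the first properties of Chow
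groups, and Poincar\'e duality.

The ingredients have well-known ancestors. Reading generators of
cohomology off the diagonal is the method of Ellingsrud and
Str{\o}mme~\cite{ES}; for stratified spaces see~\cite{Tot}
and~\cite[Section 3]{CL}. Comparing the size of the presented ring with
that of cohomology is how the toric proofs in~\cite[\S10]{Dan}
and~\cite[\S5.2]{Fu93} end. Our ordering of the fixed components is that
of the Bia{\l}ynicki-Birula decomposition~\cite{BB}, and our filtration
is modelled on that of the face ring of a shellable complex~\cite{KK}.
What we add is the observation that ordering the fixed components of the
whole of $X$, curves included, bounds $\dim R$ directly, and that this
bound and the diagonal together give both theorems.

Section~\ref{background} sets up the toric charts and the strata.
Section~\ref{hd} proves Theorem~\ref{hodge} and is not used afterwards.
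Section~\ref{coh} establishes the two surjections, and
Section~\ref{chowring} bounds $\dim R$ and completes the proof.

\section{Combinatorial description of $\TT$-varieties}
\label{background}

\subsection{Divisorial fans}
We recall the description of~\cite{AH,AHS}. Let $M$ be the character
lattice of $\TT$ and $N$ its dual. The trivialization over $U$ turns
each character $\chi^u$, $u\in M$, into a rational function on $X$. The
variety $X$ has a finite cover by invariant affine open sets
$X(\mathcal D)$ such that $r^{-1}(X(\mathcal D))$ is the relative
spectrum, over an open subset of $Y$, of an algebra
\begin{equation}\label{algebra}
 \bigoplus_{u\in\sigma^\vee\cap M}\mathcal O_Y(\mathcal D(u))\,\chi^u,
 \qquad
 \mathcal D(u)=\sum_p\min\langle u,\Delta_p\rangle\cdot p .
\end{equation}
Here $\sigma\subseteq N_\qq$ is a pointed cone and the $\Delta_p$ are
polyhedra with recession cone $\sigma$. As $\mathcal D$ varies, the
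cones $\sigma$ and their faces form the fan $\Sigma$ of $X_0$. For each
$p\in Y$, the polyhedra $\Delta_p$ and their faces form a subdivision of
$N_\qq$, which is $\Sigma$ itself when $p\in U$.

\subsection{Toric charts and strata}
In this subsection $X$ is as in Theorem~\ref{cycle}. We identify $N$
with $N\oplus0\subseteq N\oplus\zz$. For $p\in P$ choose a coordinate
$t_p$ on $\pp^1$ with its zero at $p$ and its pole at another point of
$P$. The cones generated by $\Delta_p\times\{1\}$ and $\sigma$, together
with their faces, form a fan $\Sigma_p$. Its support is
$N_\qq\times\qq_{\geq0}$, and its cones inside $N_\qq$ are those of
$\Sigma$.

Over $U\cup\{p\}$ the algebra~\eqref{algebra} is generated by the
monomials $t_p^k\chi^u$ with $(u,k)$ in the dual of the corresponding
cone of $\Sigma_p$. So $\pi^{-1}(U\cup\{p\})$ is the toric variety of
$\Sigma_p$ with finitely many fibers $\{t_p=c\}$, $c\neq0$, removed;
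compare~\cite[Chapter IV]{KKMS} and~\cite[Example 2.5]{LS}. We call this
open set the {\em chart at $p$}. The charts cover $X$. Each of them is
$\qq$-factorial and meets every orbit of its toric variety, so the fans
$\Sigma_p$ are simplicial.

The rays of $\Sigma_p$ correspond to the divisors $D\in\mathfrak D$
which meet the chart at $p$. Let $e_D\in N\oplus\zz$ be the primitive
generator. It lies in $N$ exactly when $D$ is horizontal, and is then
independent of $p$. For such $D$ and for $f\in\cc(\pp^1)^*$, the toric
formula for the order of a monomial gives
\begin{equation}\label{order}
 \ord_D(f\chi^u)=\langle(u,\ord_pf),e_D\rangle ,
\end{equation}
and the same formula holds for the vertical divisors $D$ over $p$.

\begin{definition}
A subset $I\subseteq\mathfrak D$ is a {\em face} if $D_I\neq\emptyset$.
Its {\em stratum} is $S_I=D_I\setminus\bigcup_{D\notin I}D$.
\end{definition}

By the orbit-cone correspondence, the faces are the sets of rays of the
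cones of the fans $\Sigma_p$. We write $\sigma_I$ for the cone of $I$.
In particular a face has at most $n$ elements, of which at most $n-1$
are horizontal. If all elements of $I$ are horizontal, then $S_I$ is the
product of $U$ and an orbit of $X_0$. Otherwise $S_I$ is a torus inside
a fiber over $P$. In both cases
\begin{equation}\label{strata}
 S_I\text{ is dense in $D_I$ and isomorphic to an open subset of }
 \mathbb A^{n-|I|}.
\end{equation}

Since the fans are simplicial, $X$ has finite quotient singularities.
For a complete variety with such singularities, cap product with $[X]$
gives isomorphisms
\[
 H^k(X,\qq)\simeq H_{2n-k}(X,\qq),\qquad A^k(X)_\qq\simeq A_{n-k}(X)_\qq .
\]
The first is Poincar\'e duality, see~\cite[\S\S11.4 and 12.4]{CLS}. The
second is the usual identification through which rational cycle classes
form a ring~\cite{Vis}. Under it, multiplication by $[D]$ is
intersection with the $\qq$-Cartier divisor $D$.

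\section{The Hodge-Deligne polynomial}
\label{hd}

The following is the count made in~\cite{LLM}, carried out on $X$
itself.

\begin{proof}[Proof of Theorem~\ref{hodge}]
For $y\in Y$ the set $\pi^{-1}(y)\cap r^{-1}(X(\mathcal D))$ is affine
and is proper over $X(\mathcal D)$. Thus $r$ is finite on each fiber of
$\pi$. The fibers of $r$ are connected because $X$ is normal, so each is
a point or a curve whose components all map onto $Y$. Let
$B\subseteq X$ be the closed set over which they are curves. Then $r$ is
an isomorphism over $X\setminus B$, and $r^{-1}(B)$ is the union of the
contracted orbits. Every component of $r^{-1}(B)$ is invariant and
dominates $Y$, so over $U$ it is the product of $U$ and an orbit closure
in $X_0$. With $\mathbb L=[\mathbb A^1]$, this gives
\[
 [X\setminus B]=\sum_k\big(n_k[U]+n_{U,k}\big)(\mathbb L-1)^k .
\]

The contracted orbits of one general fiber $X_0$ map onto $B$. A finite
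equivariant map of affine varieties preserves the dimension of an orbit,
and also the cone spanned by the weights of the coordinate ring of its
closure. These cones distinguish the orbits of an affine toric variety.
Hence distinct orbits of $X_0$ have distinct images, and
$[B]=\sum_kc_k(\mathbb L-1)^k$. Add the two classes and apply $E$, using
$E(\mathbb L)=uv$ and $E(U)=uv-g(u+v)+1-|P|$. For $g=0$ the result is a
polynomial in $uv$, which gives the last assertion.
\end{proof}

\section{The cohomology ring}
\label{coh}

In the rest of the paper $X$ is as in Theorem~\ref{cycle}. A product of
divisors is represented by a cycle on their intersection, so
$x_D\mapsto[D]$ defines a graded homomorphism $R\to A^*(X)_\qq$.

\begin{lemma}\label{generation}
As $I$ and $J$ run over the faces, the classes $[D_I]$ generate $A_*(X)$
and the classes $[D_I\times D_J]$ generate $A_*(X\times X)$.
\end{lemma}

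\begin{proof}
Stratify $X$ by the $S_I$ and $X\times X$ by the $S_I\times S_J$. Let
$W$ be a closed union of strata and let $S\subseteq W$ be a stratum of
maximal dimension. Then $S$ is open in $W$, and the sequence
\[
 A_*(W\setminus S)\longrightarrow A_*(W)\longrightarrow A_*(S)
 \longrightarrow0
\]
is exact. By~\eqref{strata}, $S$ is open in an affine space, so $[S]$
generates $A_*(S)$, see~\cite[\S\S1.8 and 1.9]{Fu98}. By induction on
the number of strata, their closures generate $A_*(W)$.
\end{proof}

\begin{proposition}\label{onto}
The maps $R\to A^*(X)_\qq$ and $A_*(X)_\qq\to H_*(X,\qq)$ are
surjective.
\end{proposition}

\begin{proof}
Let $I\cup\{D\}$ be a face, with $D\notin I$. By~\eqref{strata}, the
effective $\qq$-Cartier divisor $D$ meets the variety $D_I$ in its prime
divisor $D_{I\cup\{D\}}$. So $[D]\cdot[D_I]$ is a positive multiple of
$[D_{I\cup\{D\}}]$. By induction $x_I$ maps to a positive multiple of
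$[D_I]$ for every face $I$, and Lemma~\ref{generation} gives the first
claim.

By the same lemma, the class of the diagonal $\delta\subseteq X\times X$
can be written as $\sum c_{IJ}[D_I\times D_J]$ in the Chow group, and
hence in homology. For $\alpha\in H^*(X,\qq)$ we obtain
\begin{equation}\label{diagonal}
 \alpha\cap[X]
 =\pr_{2*}\big(\pr_1^*\alpha\cap[\delta]\big)
 =\sum_{I,J}c_{IJ}\,\langle\alpha,[D_I]\rangle\,[D_J].
\end{equation}
By Poincar\'e duality every homology class has the form
$\alpha\cap[X]$, so every homology class is algebraic.
\end{proof}

\section{The Chow ring}
\label{chowring}

It remains to bound $\dim R$. If $\sigma_I$ is a maximal cone of
$\Sigma$, then $D_I$ is the closure of $U\times\{\text{point}\}$, hence
a section of $\pi$. We call these curves simply {\em sections}. They are
pairwise disjoint, since a face has at most $n-1$ horizontal elements.
If $I$ is a face with $n$ elements, then $D_I$ is a point, which we call
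{\em isolated} if it lies on no section. Let $\mathcal Z$ be the set of
sections and isolated points; these are the components of the fixed
locus of $\TT$. Every stratum outside them has a factor $\cc^*$, so
additivity of the Euler characteristic gives
\begin{equation}\label{euler}
 \chi(X)=\sum_{Z\in\mathcal Z}\chi(Z).
\end{equation}

\begin{lemma}\label{local}
For $Z\in\mathcal Z$, the ring $R_Z=R/(x_F:F\cap Z=\emptyset)$ has
dimension at most $\chi(Z)$ over $\qq$.
\end{lemma}

\begin{proof}
Let $Z=D_I$ be an isolated point over $p$. Only the variables $x_D$ with
$D\in I$ survive in $R_Z$. The divisors of the functions $t_p^k\chi^u$
are supported on $\mathfrak D$ and give the relations
$\sum_{D\in I}\langle(u,k),e_D\rangle x_D=0$. These $e_D$ are a basis of
$N_\qq\oplus\qq$, so all variables vanish and $\dim R_Z\leq1$.

Let $Z=D_I$ be a section. Besides the $n-1$ members of $I$, it meets
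exactly one vertical divisor $F_p$ over each $p\in P$, and no other
member of $\mathfrak D$. The $e_D$ with $D\in I$ are a basis of $N_\qq$,
so the relations given by the $\chi^u$ express these $x_D$ linearly in
the $x_{F_p}$. Let $\mu_p>0$ be the multiplicity of $F_p$ in $\pi^*p$.
Since $\pi^*p-\pi^*q$ is principal, the element $y=\mu_px_{F_p}$ of
$R_Z$ does not depend on $p$. Taking $p\neq q$ in $P$ we get
$y^2=\mu_p\mu_qx_{F_p}x_{F_q}=0$. Thus $1$ and $y$ span $R_Z$.
\end{proof}

\begin{lemma}\label{ordering}
There are a numbering $Z_1,\dots,Z_s$ of $\mathcal Z$ and faces
$G_1,\dots,G_s$, with $Z_i\subseteq D_{G_i}$, such that the following
hold.
\begin{enumerate}
\item For every face $J$ there is $j$ such that $G_j\subseteq J$ and
$Z_j$ meets $D_J$.
\item If $Z_j$ meets $D_{G_i}$, then $j\leq i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z=D_I\in\mathcal Z$. The span of the independent vectors $e_D$,
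$D\in I$, contains $N_\qq$. No proper subset of them has this property:
this is clear for a section, and for a point it says that the point is
isolated. So we can fix a general $\lambda\in N_\qq$ such that, for
every $Z=D_I\in\mathcal Z$,
\[
 \lambda=\sum_{D\in I}a_D(Z)\,e_D\qquad\text{with all }a_D(Z)\neq0 .
\]
Put $a_D(Z)=0$ for $D\in\mathfrak D\setminus I$. For a divisor $H$ on
$X$, with coefficients $\ord_D(H)$, define
\[
 w_H(Z)=\sum_{D\in\mathfrak D}a_D(Z)\ord_D(H).
\]
By~\eqref{order}, adding $\div(f\chi^u)$ to $H$ changes $w_H(Z)$ by
$\langle u,\lambda\rangle$, which is independent of $Z$. Since
$U\times\TT$ has trivial class group, we can fix an ample Cartier
divisor $H$ supported on $\mathfrak D$. Number $\mathcal Z$ so that
$w_H(Z_1)\leq\dots\leq w_H(Z_s)$, and let
\[
 G_i=\{D\in\mathfrak D: a_D(Z_i)<0\}.
\]

(1) Choose $p$ with $\sigma_J\in\Sigma_p$ and let $v=\sum_{D\in J}e_D$.
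The support of $\Sigma_p$ is stable under translation by $N_\qq$, so one
of its $n$-dimensional cones $\sigma_I$ contains
$v+\varepsilon\lambda$ for all small $\varepsilon>0$. It then contains
$v$, so $J\subseteq I$. The point $D_I$ lies on $D_J$ and on some $Z_j$,
and $G_j\subseteq I$. For $D\in I\setminus J$, the coordinate of
$v+\varepsilon\lambda$ along $e_D$ is $\varepsilon a_D(Z_j)$, and it is
non-negative. Hence $G_j\subseteq J$.

(2) Let $z\in Z_j\cap D_{G_i}$ with $j\neq i$, and let $C$ be the sum of
the members of $\mathfrak D$ which miss $z$. For $m\gg0$ the sheaf
$\mathcal O_X(mH-C)$ is globally generated. Its space of sections is
$\TT$-stable, hence spanned by functions of the form $f\chi^u$, and one
of these generates the sheaf at $z$. The divisor $H'=mH+\div(f\chi^u)$
then satisfies $H'\geq C$, and its support misses $z$.

Every divisor containing $Z_j$ contains $z$, so $w_{H'}(Z_j)=0$. The
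members of $G_i$ contain $z$ too, so the sum $w_{H'}(Z_i)$ has no
negative term. Since $z\notin Z_i$, some $D$ with $a_D(Z_i)\neq0$ misses
$z$, and it contributes a non-zero term. Therefore
$w_{H'}(Z_j)<w_{H'}(Z_i)$. As $w_{H'}-mw_H$ is constant, $j<i$.
\end{proof}

\begin{proposition}\label{bound}
We have $\dim_\qq R\leq\chi(X)$.
\end{proposition}

\begin{proof}
Consider the ideals $R_i=(x_{G_1},\dots,x_{G_i})$ of $R$, with $R_0=0$.
Lemma~\ref{ordering}(1) for $J=\emptyset$ shows that some $G_j$ is
empty, so $R_s=R$.

Suppose that $F\in\mathfrak D$ is disjoint from $Z_i$. Then
$F\notin G_i$, so $x_Fx_{G_i}=x_J$ with $J=G_i\cup\{F\}$. We claim that
$x_J\in R_{i-1}$. If $J$ is not a face, then $x_J=0$. Otherwise take $j$
as in Lemma~\ref{ordering}(1), so that $x_{G_j}$ divides $x_J$. Since
$Z_j$ meets $D_{G_i}$ we have $j\leq i$, and since it meets $F$ we have
$j\neq i$. This proves the claim.

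Thus $R_i/R_{i-1}$ is a cyclic module over $R_{Z_i}$. By
Lemma~\ref{local} its dimension is at most $\chi(Z_i)$. Now sum over $i$
and use~\eqref{euler}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{cycle} and~\ref{ring}]
Propositions~\ref{onto} and~\ref{bound} give the chain~\eqref{chain},
so all its terms are finite and equal. The two surjections of
Proposition~\ref{onto} are therefore bijections. The first is the
isomorphism of Theorem~\ref{ring}. The second maps $A_k(X)_\qq$ into
$H_{2k}(X,\qq)$ for each $k$, which gives both assertions of
Theorem~\ref{cycle}.
\end{proof}

\begin{remark}
Equality in~\eqref{chain} also yields a basis of $A^*(X)_\qq$. It
consists of the classes $[D_{G_i}]$ for all $i$, together with the
product of $[D_{G_i}]$ and the class of a fiber whenever $Z_i$ is a
section.
\end{remark}

\begin{remark}\label{small}
The convention $|P|\geq2$ excludes no case in which the presentation
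holds. If $P=\emptyset$, then $X=\pp^1\times X_0$ and the members of
$\mathfrak D$ are pulled back from $X_0$, so they do not generate the
class of a fiber. If $|P|=1$, the units of
$U\times\TT=\mathbb A^1\times\TT$ are scalar multiples of characters, so
there are only $n-1$ independent linear relations. Since some face has
$n$ elements, $R$ then has positive Krull dimension. The statement of
Theorem~\ref{cycle} does not involve $P$ and is unaffected.
\end{remark}

\end{document}
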